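\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[equation]{Remark}

\newcommand{\so}{\mathfrak{so}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\E}{{\mathsf E}}
\newcommand{\D}{{\mathsf D}}
\newcommand{\Sch}{{\mathsf S}}
\newcommand{\UU}{{\mathbf U}}
\newcommand{\Ud}{\dot{\mathbf U}}
\newcommand{\epsi}{\varepsilon}
\newcommand{\qbinom}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\numberwithin{equation}{subsection}
\allowdisplaybreaks

\begin{document}
\title[Presenting the Schur algebra in type $B$]
{Presenting the Schur algebra in type $B$\\ over $\Z[v,v^{-1}]$}
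\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We present by generators and relations the image of the enveloping
algebra of $\so_{2n+1}$ in the endomorphisms of a tensor power of the
natural module. Doty, Giaquinto and Sullivan presented a generalized
Schur algebra of which this image is a quotient, usually a proper one.
We show that one further explicit relation suffices. The result holds
for the quantized algebra over $\Z[v,v^{-1}]$, with nothing inverted.
We determine exactly which specializations are quasi-hereditary, and
at $v=1$ we present the image of the hyperalgebra over a field of any
characteristic.
\end{abstract}

\maketitle

\section*{Introduction}

Our ground ring is $\A=\Z[v,v^{-1}]$, and we put $q=v^2$. The classical
theory over $\Q$ is recovered by setting $v=1$ and extending scalars.

Let $\E$ be the natural module of a classical Lie algebra $\g$. The
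Schur algebra $\Sch(r)$ is the image in $\End(\E^{\otimes r})$ of the
enveloping algebra of $\g$, or of its quantized integral form. Doty
and Giaquinto \cite{DG1} presented it in type $A$. In types $B$, $C$,
$D$, Doty, Giaquinto and Sullivan \cite{DGS1} presented, over $\Q$,
Donkin's generalized Schur algebra $S(\pi)$ for the set $\pi$ of
dominant weights of $\E^{\otimes r}$. They extended this in
\cite{DGS2} to all generalized Schur algebras over $\Q$ and $\Q(v)$.
The integral forms of those algebras are treated in \cite{Doty,DG2}.

These results describe $\Sch(r)$ in types $A$, $C$, $D$, where it
equals $S(\pi)$. In type $B$ it is usually a proper quotient of
$S(\pi)$, as noted in \cite{DGS1}; see also \cite{Liu}. The relations
that \cite{DGS1,DGS2} add to Serre's all lie in the zero part of the
enveloping algebra. Such relations see only the set of weights, so
they cannot distinguish $\Sch(r)$ from $S(\pi)$. As far as we know, no
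presentation of $\Sch(r)$ in type $B$ has been given, even over $\Q$.

We supply the missing relation. It is built from products
$$
(\theta_1+q)(\theta_2+q^3)\cdots(\theta_m+q^{2m-1}),
$$
where the $\theta_j$ are the Jucys--Murphy elements of the braid group
of $\g$. Our main result, Theorem \ref{t:int}, is that this relation
defines $\Sch(r)$ over $\A$, for all $n$ and $r$. The statements are in
Section \ref{sec:main}, and the main theorem is proved in Section
\ref{sec:pf}. Section \ref{sec:basis} contains the applications: a
basis, a criterion for quasi-heredity, and the passage to fields.

Over $\Q(v)$ it is enough to check that the relation kills tensor
space and none of the unwanted simple modules. Over $\A$ more is
needed, because the relation acts on the unwanted highest weight
vectors by scalars that are not units. One must show that these
scalars cannot be improved. We reduce this to two facts about the
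tensor square of the spin module, which are proved in the appendix.

At $v=1$ and away from characteristic $2$, a good deal is known about
$\Sch(r)$ by other methods. Cliff \cite{Cliff} gave a basis of the dual
coalgebra. Doty and Hu \cite{DH} proved that $\Sch(r)$ commutes with
base change and is the centralizer of the Brauer algebra. Donkin and
Tange \cite{DT} proved quasi-heredity in a stable range. Parts of
Theorem \ref{t:spec} overlap with these results. The products displayed
above are modelled on elements that Dipper and James \cite{DJ}
introduced in the Hecke algebra of type $B$. The endomorphisms
constructed in the appendix are close in spirit to those of Wenzl
\cite{Wenzl} and of Bodish, Elias and Rose \cite{BER}, although we do
not use their results.

\section{Schur algebras and generalized Schur algebras}\label{sec:GSA}

\subsection{Basic notation}

Fix $n,r\ge1$ and put $N=2n+1$, $\g=\so_N$. The simple roots are
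$\alpha_i=\epsi_i-\epsi_{i+1}$ for $i<n$ and $\alpha_n=\epsi_n$, and $W$
is the Weyl group. Put $v_i=q$ for $i<n$ and $v_n=v$. We follow
Lusztig \cite{Lu} for the quantized enveloping algebra $\UU$ over
$\Q(v)$ and its modified integral form $\Ud_\A$. In particular $E_i$
and $F_i$ act on tensor products as $E_i\otimes1+\tilde K_i\otimes E_i$
and $F_i\otimes\tilde K_i^{-1}+1\otimes F_i$.

A \emph{lattice} is a $\Ud_\A$-module which is the sum of its weight
spaces and is finitely generated and projective over $\A$. A submodule
is \emph{pure} if it is a direct summand over $\A$. A subscript $R$
denotes extension of scalars to a commutative $\A$-algebra $R$.

Let $L(\lambda)$ be the simple $\UU$-module with highest weight vector
$\eta_\lambda$, and let $\Delta(\lambda)=\Ud_\A\eta_\lambda$. Let $\rho$
be the anti-involution of \cite[19.1.1]{Lu}. It fixes the $1_\mu$ and
sends $E_i$ to $v_i\tilde K_iF_i$. A symmetric form is
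\emph{contravariant} if $(xu,u')=(u,\rho(x)u')$. The product of two
contravariant forms is contravariant on the tensor product. We give
$L(\lambda)$ the contravariant form with $(\eta_\lambda,\eta_\lambda)=1$,
and write $\nabla(\lambda)\supseteq\Delta(\lambda)$ for the lattice dual
to $\Delta(\lambda)$. By \cite[27.1.7, 27.3.2]{Lu},
\begin{equation}\label{cartan}
\Delta(\lambda+\mu)\cong\Ud_\A(\eta_\lambda\otimes\eta_\mu)
\ \text{ is pure in }\ \Delta(\lambda)\otimes\Delta(\mu).
\end{equation}

The natural module is $\E=\Delta(\epsi_1)$, and $\Sch(r)$ is the image
of $\Ud_\A$ in $\End_\A(\E^{\otimes r})$. For $0\le k\le n$ put
$$
\omega_k=\epsi_1+\dots+\epsi_k,\qquad
\Lambda^k=\Lambda^{N-k}=L(\omega_k).
$$
For $0\le k\le N$, the module $\Lambda^k$ has the character of the
$k$th exterior power of $\E$, and it occurs in $\E_{\Q(v)}^{\otimes k}$.

\subsection{Weights}

For $\mu\in\Z^n$ put $|\mu|=\sum|\mu_i|$. The weights of
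$\E^{\otimes r}$ form the set $\Pi=\{\mu\in\Z^n:|\mu|\le r\}$. Let $\pi$
be the set of dominant weights in $\Pi$. These are partitions, and
$\ell(\lambda)$ denotes the number of nonzero parts of $\lambda$.

By Weyl's theorem \cite{Weyl}, recalled in \cite[Appendix A]{DGS1},
$L(\lambda)$ occurs in $\E^{\otimes r}_{\Q(v)}$ if and only if
\begin{equation}\label{weyl}
r-|\lambda|\in2\Z_{\ge0}\quad\text{or}\quad
r-|\lambda|-(N-2\ell(\lambda))\in2\Z_{\ge0}.
\end{equation}
Let $\pi_0$ be the set of these $\lambda$. Its complement in $\pi$ is
$$
\pi_1=\{\lambda\in\pi: r-|\lambda|=2m-1
\text{ for some $m$ with } 1\le m\le n-\ell(\lambda)\}.
$$
For $\lambda\in\pi_1$ we write $m(\lambda)$ for this integer $m$. Its
largest value is
$$
m_0=\begin{cases} n&\text{if } r=2n-1,\\
\min(n-1,\lceil r/2\rceil)&\text{otherwise}.\end{cases}
$$
Here $m_0=0$ means that $\pi_1$ is empty. This happens only for $n=1$,
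$r\ge2$.

We write $\le$ for the dominance order and $\preceq$ for the
lexicographic order on $\Z^n$, which refines it.

\subsection{The idempotent presentation}

Let $S(\pi)$ be the quotient of $\Ud_\A$ by the ideal generated by the
$1_\mu$ with $\mu\notin W\pi=\Pi$. Its specialization to $\Q$ at $v=1$
is the generalized Schur algebra of \cite{DGS1}. Let
$S^{\succeq\lambda}$ and $S^{\succ\lambda}$ be the ideals generated by
the $1_\nu$ for $\nu\in\pi$ with $\nu\succeq\lambda$ and
$\nu\succ\lambda$, respectively.

For each $\lambda\in\pi$ choose homogeneous elements
$F_{\lambda,a}\in\UU^-_\A$ such that the $F_{\lambda,a}\eta_\lambda$ form
a basis of $\Delta(\lambda)$. Put
$$
c^\lambda_{ab}=F_{\lambda,a}\,1_\lambda\,\rho(F_{\lambda,b}).
$$
Consider a module with a contravariant form, all of whose weights are
$\preceq\lambda$. Suppose its $\lambda$-weight space is spanned by a
vector $\eta$ with $(\eta,\eta)=1$. Then $S^{\succ\lambda}$ acts as zero,
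and
\begin{equation}\label{rankone}
c^\lambda_{ab}\,u=(F_{\lambda,b}\eta,u)\,F_{\lambda,a}\eta .
\end{equation}

The next result is known; see \cite[Ch.~29]{Lu} and \cite{Doty,DG2}. It
holds for any finite saturated set in place of $\pi$. We recall the
argument.

\begin{prop}\label{p:cell}
The $c^\lambda_{ab}$ with $\lambda\in\pi$ form an $\A$-basis of $S(\pi)$.
The $c^\nu_{ab}$ with $\nu\succeq\lambda$ form a basis of
$S^{\succeq\lambda}$.
\end{prop}

\begin{proof}
Lusztig's symmetries \cite[Ch.~41]{Lu} define units of $S(\pi)$ which
conjugate $1_\mu$ to $1_{s_i\mu}$. Hence, modulo $S^{\succ\lambda}$, we
have $E_i^{(a)}1_\lambda=0$ for $a>0$ and $F_i^{(a)}1_\lambda=0$ for
$a>(\alpha_i^\vee,\lambda)$. By \cite[23.3.7--8]{Lu} the left ideal
generated by $1_\lambda$ is then a quotient of $\Delta(\lambda)$. Applying
$\rho$ as well, we see that the $c^\lambda_{ab}$ span
$S^{\succeq\lambda}/S^{\succ\lambda}$. Linear independence follows by
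applying \eqref{rankone} to the modules $L(\lambda)$ in increasing
order.
\end{proof}

\subsection{The new elements}\label{ss:z}

For $1\le i,j\le n$ and $0\le m\le n$ define
\begin{gather*}
t_i=\sum_{a\ge0}(-v_i)^aF_i^{(a)}E_i^{(a)},\qquad
\theta_j=t_{n-j+1}\cdots t_{n-1}\,t_n\,t_{n-1}\cdots t_{n-j+1},\\
z_m=(\theta_1+q)(\theta_2+q^3)\cdots(\theta_m+q^{2m-1}),\\
d_m=(1+q)(1+q^3)\cdots(1+q^{2m-1}).
\end{gather*}
Thus $\theta_1=t_n$ and $z_0=d_0=1$. The sums $t_i$ are finite in
$S(\pi)$ and on every lattice, and they preserve weights. For
$\lambda\in\pi_1$ put
$$
y^\lambda_{ab}=F_{\lambda,a}\,z_{m(\lambda)}1_\lambda\,\rho(F_{\lambda,b}).
$$
Since $t_i1_\lambda\equiv1_\lambda$ modulo $S^{\succ\lambda}$, we have
\begin{equation}\label{lead}
y^\lambda_{ab}\equiv d_{m(\lambda)}\,c^\lambda_{ab}
\pmod{S^{\succ\lambda}}.
\end{equation}

\section{Main results}\label{sec:main}

We begin with the rational form, which can be compared directly with
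\cite{DGS1}.

\subsection{The presentation over $\Q$}

Put $P(T)=\prod_{s=-r}^r(T-s)$ and $P^{(s)}(T)=P(T)/(T-s)$. In this
subsection $z_m$ is taken at $v=1$. Thus $z_m=\prod_{j=1}^m(\theta_j+1)$,
with $\theta_j$ formed from the elements
$t_i=\sum_{a=0}^{r}(-1)^af_i^ae_i^a/(a!)^2$. Let $(a_{ij})$ be the Cartan
matrix.

\begin{thm}\label{t:Q}
The image of the enveloping algebra of $\so_{2n+1}$ in
$\End_\Q(\E_\Q^{\otimes r})$ is the $\Q$-algebra with generators $e_i$,
$f_i$, $H_i$ $(1\le i\le n)$ and relations
\begin{gather}
[H_i,H_j]=0,\tag{B1}\\
[e_i,f_j]=\delta_{ij}(H_i-H_{i+1})\ \ (i<n),\qquad
[e_n,f_j]=2\delta_{nj}H_n,\tag{B2}\\
[H_i,e_j]=(\epsi_i,\alpha_j)e_j,\qquad
[H_i,f_j]=-(\epsi_i,\alpha_j)f_j,\tag{B3}\\
(\operatorname{ad}e_i)^{1-a_{ij}}e_j=0\quad(i\ne j),\tag{B4}\\
(\operatorname{ad}f_i)^{1-a_{ij}}f_j=0\quad(i\ne j),\tag{B5}\\
P(H_i)=0,\tag{B6}\\
P(\pm H_1\pm\dots\pm H_n)=0\quad\text{for all signs},\tag{B7}\\
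\sum_{m=1}^{m_0}z_m\,P^{(r-2m+1)}(H_1+\dots+H_n)
\prod_{i>n-m}P^{(0)}(H_i)=0.\tag{B8}
\end{gather}
\end{thm}

Relations (B1)--(B7) present $S_\Q(\pi)$, by
\cite[Theorem 2.1.1]{DGS1}. So (B8) is necessary whenever $m_0>0$.

\subsection{The presentation over $\A$}

Let $\K$ be the kernel of the surjection $S(\pi)\to\Sch(r)$.

\begin{thm}\label{t:int}
The ideal $\K$ is generated by the single element
$$
z=\sum_{\lambda\in\pi_1}z_{m(\lambda)}1_\lambda .
$$
It is pure in $S(\pi)$, and the $y^\lambda_{ab}$ $(\lambda\in\pi_1)$ form
an $\A$-basis of it. Hence $\Sch(r)$ is free over $\A$ of rank
$\sum_{\lambda\in\pi_0}(\dim L(\lambda))^2$. For every commutative
$\A$-algebra $R$, the algebra $\Sch_R(r)=R\otimes_\A\Sch(r)$ is the
quotient of $\Ud_R$ by the relations
$$
1_\mu=0\quad(\mu\notin\Pi),\qquad
z_{m(\lambda)}1_\lambda=0\quad(\lambda\in\pi_1).
$$
\end{thm}

For example, if $r=1$ then $\pi_1=\{0\}$, and the new relation is
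$F_nE_n1_0=(v+v^{-1})1_0$.

\subsection{Specializations}

\begin{thm}\label{t:spec}
Let $R$ be a commutative $\A$-algebra.

{\rm(a)} The $c^\lambda_{ab}$ with $\lambda\in\pi_0$ form a basis of
$\Sch_R(r)$ if and only if $d_{m_0}$ is invertible in $R$.

{\rm(b)} Suppose $R$ is a field. If $d_{m_0}\ne0$ in $R$, then
$\Sch_R(r)$ is quasi-hereditary with standard modules
$\Delta_R(\lambda)$, $\lambda\in\pi_0$. Otherwise it has infinite global
dimension, and so is not quasi-hereditary for any order.

{\rm(c)} If $d_n$ is invertible in $R$, then $\Sch_R(r)$ acts faithfully
on $\E_R^{\otimes r}$.
\end{thm}

Part (c) applies when $v=1$ and $\frac12\in R$. It also applies in a
field of characteristic not $2$ when $v$ has odd or infinite order. In
these cases Theorem \ref{t:int} presents the image of $\Ud_R$ on
$\E_R^{\otimes r}$.

In characteristic $2$ the image can be smaller than $\Sch_R(r)$. The
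next theorem presents it, which settles the case $v=1$ over every
field. Write $x_\beta$ for the Chevalley root vector of a root $\beta$.

\begin{thm}\label{t:two}
Let $R$ be a field of characteristic $2$, with $v=1$. The image of
$\Ud_R$ in $\End_R(\E_R^{\otimes r})$ is the quotient of $S_R(\pi)$ by the
relations
$$
1_\mu\,x_{\beta_1}\cdots x_{\beta_t}=0\qquad(|\mu|+t>r),
$$
where $\beta_1,\dots,\beta_t$ are distinct short roots.
\end{thm}

\begin{rmk}
Let $R$ be a field in which $v\ne1$ and $d_n=0$. Theorems \ref{t:int}
and \ref{t:spec}(a),(b) apply to $\Sch_R(r)$, but we have not determined
the kernel of its action on $\E_R^{\otimes r}$.
\end{rmk}

\section{Proof of the integral theorem}\label{sec:pf}

We show first that $z\in\K$. We then show that the factor
$d_{m(\lambda)}$ in \eqref{lead} divides the leading coefficients of
every element of $\K$.

\subsection{The relation holds}\label{ss:holds}

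In this subsection scalars are extended to $\Q(v)$. Let $T_i$ be
Lusztig's operator $T''_{i,1}$ on finite dimensional modules. The $T_i$
satisfy the braid relations, so $T_w$ is defined for $w\in W$. We use
three standard facts.

\smallskip
(T1) If $w\alpha_i=\alpha_i$, then $T_w$ commutes with $E_i$ and $F_i$
\cite[8.20]{Jan}.

(T2) Consider the simple module of dimension $2j+1$ for the rank one
subalgebra at $i$. On its zero weight space, $T_i$ acts by
$(-1)^jv_i^{j(j+1)}$ \cite[5.2.2]{Lu}.

(T3) On a tensor product,
$T_i=(T_i\otimes T_i)(1+\sum_{a\ge1}\gamma_aF_i^{(a)}\otimes E_i^{(a)})$
for certain scalars $\gamma_a$ \cite[5.3.4]{Lu}.
\smallskip

On the weight space in (T2), $t_i$ acts by
$$
\sum_a(-v_i)^a\qbinom{j}{a}_i\qbinom{j+a}{a}_i
=\sum_av_i^a\qbinom{-j-1}{a}_i\qbinom{j}{j-a}_i=(-1)^jv_i^{j(j+1)},
$$
by the $q$-Vandermonde identity. Hence $t_i=T_i$ on vectors of any
weight $\mu$ with $(\alpha_i^\vee,\mu)=0$.

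Let $\UU_j$ be the subalgebra of type $B_j$ on the nodes $i>n-j$. Let
$\E_j\subseteq\E$ be its natural module, which is the sum of the weight
spaces for $0$ and $\pm\epsi_i$, $i>n-j$. The other weight vectors of
$\E$ span trivial $\UU_j$-modules. Put
$$
\Theta_j=T_{n-j+1}\cdots T_n\cdots T_{n-j+1}.
$$
This is $T_w$ for the reflection $w$ in $\epsi_{n-j+1}$. By (T1) it
commutes with $\UU_{j-1}$. It agrees with $\theta_j$ on vectors whose
weight ends in $j$ zeros. So on vectors whose weight ends in $m$ zeros,
the factors of $z_m$ commute.

\begin{lem}\label{l:kill}
If $s$ is odd and $s\le2m-1$, then $z_m$ annihilates the zero weight
space of $\E_m^{\otimes s}$.
\end{lem}

\begin{proof}
We use induction on $m$, the case $m=0$ being empty. We may assume
$n=m$. Write $\E=\E_{m-1}\oplus\E'$, where $\E'$ is the sum of the weight
spaces for $\pm\epsi_1$. For any $s\ge1$ write
$\E^{\otimes s}=\E_{m-1}^{\otimes s}\oplus Z$, where $Z$ is spanned by the
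tensors with at least one factor in $\E'$. We claim that
\begin{equation}\label{tri}
\Theta_mx\equiv(-q)^sx\pmod Z\qquad(x\in\E_{m-1}^{\otimes s}).
\end{equation}

On the zero weight vector of $\E$, (T2) gives $T_n=-q$ and $T_i=1$ for
$i<n$. This vector generates $\E_{m-1}$ under $\UU_{m-1}$. So
$\Theta_m=-q$ on $\E_{m-1}$, which is the case $s=1$.

Iterating (T3) shows that $\Theta_m$ acts on $\E^{\otimes(s-1)}\otimes\E$ as
$(\Theta_m\otimes\Theta_m)(1+\Xi)$. Each term of $\Xi$ raises the weight of
the last factor by a nonempty sum of positive roots that are made
negative by the reflection in $\epsi_1$. These roots are $\epsi_1$ and
$\epsi_1\pm\epsi_i$, and all have first coordinate $1$. So $\Xi$ maps
$\E_{m-1}^{\otimes s}$ into $\E^{\otimes(s-1)}\otimes\E'$. Since $\Theta_m$
preserves $\E'$, \eqref{tri} follows by induction on $s$.

Now let $s\le2m-1$ be odd. A tensor of weight zero has an even number
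of factors in $\E'$. Hence the zero weight space $Z_0$ of $Z$ lies in a
sum of $\UU_{m-1}$-modules $\E_{m-1}^{\otimes s'}$ with $s'$ odd and
$s'\le2m-3$. By induction $z_{m-1}Z_0=0$, and so $z_mZ_0=0$.

Finally let $x\in\E_{m-1}^{\otimes s}$ have weight zero. If $s\le2m-3$,
then $z_{m-1}x=0$ by induction. If $s=2m-1$, then
$(\theta_m+q^{2m-1})x\in Z_0$ by \eqref{tri}, and this vector is killed by
$z_{m-1}$. In both cases $z_mx=0$.
\end{proof}

\begin{prop}\label{p:holds}
Suppose that $\mu\in\Pi$ ends in $m$ zeros, and that $r-|\mu|$ is odd and
at most $2m-1$. Then $z_m1_\mu\in\K$. In particular $z$ and all the
$y^\lambda_{ab}$ lie in $\K$.
\end{prop}

\begin{proof}
Take a tensor product of weight vectors of total weight $\mu$, and let
$s$ be the number of its factors in $\E_m$. Then $s\le r-|\mu|$ and
$s\equiv r-|\mu|\pmod2$. The other factors are trivial for $\UU_m$, so
Lemma \ref{l:kill} applies.
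\end{proof}

\subsection{Two auxiliary lattices}\label{ss:aux}

Let $\D=\Delta(\frac12\omega_n)$ be the spin lattice, and put
$M=\D\otimes\D$. Then $M_{\Q(v)}=\bigoplus_{k=0}^n\Lambda^k$. The following
facts are Propositions \ref{a:pure} and \ref{a:Y} of the appendix.

\smallskip
(M1) For $0\le\ell\le n$ there is an embedding
$\iota\colon\Delta(\omega_\ell)\to M$ with pure image, and a surjective
homomorphism $\iota^*\colon M\to\nabla(\omega_\ell)$. Over $\Q(v)$, the
projection onto $\Lambda^\ell$ is $d_{n-\ell}^{-1}\,\iota\iota^*$.

(M2) For $1\le m\le n-\ell$ there is an endomorphism $Y$ of the lattice
$M$ which acts on $\Lambda^\ell$ by $d_{n-\ell}/d_m$. Every other summand
on which $Y$ is nonzero is either $\Lambda^k$ with $k<\ell$, or
$\Lambda^{\ell+j}$ with $j\in\{1,3,\dots,2m-1\}$.
\smallskip

The second lattice is a substitute for a tilting module.

\begin{lem}\label{l:C}
For each dominant $\mu\in\Z^n$ there is a lattice $C$ with
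$C_{\Q(v)}=L(\mu)\oplus C'$ and the following properties. All highest
weights of $C'$ are $<\mu$. The lattice $\Delta(\mu)$ is a pure
submodule of $C$. The projection $\pr\colon C\to L(\mu)$ has image
$\nabla(\mu)$.
\end{lem}

\begin{proof}
Let $\pi'$ be the saturated set of dominant weights $<\mu$. The module
$\nabla(\mu)/\Delta(\mu)$ has its weights in $W\pi'$, so it is a quotient
of a free $S(\pi')$-module $C''$ of finite rank. Let
$C\subseteq\nabla(\mu)\oplus C''$ be the fibre product over
$\nabla(\mu)/\Delta(\mu)$. It maps onto $\nabla(\mu)$. Moreover
$C/\Delta(\mu)\cong C''$, which is free over $\A$ by Proposition
\ref{p:cell}.
\end{proof}

\subsection{Divisibility}

\begin{prop}\label{p:div}
Let $\lambda\in\pi_1$. There are $\A$-linear maps
$\phi^\lambda_{ab}\colon S(\pi)\to\A$ with the following property. If
$x\in\K$ and $x\equiv\sum_{a,b}x_{ab}c^\lambda_{ab}$ modulo
$S^{\succ\lambda}$, then
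$$
x_{ab}=d_{m(\lambda)}\,\phi^\lambda_{ab}(x).
$$
\end{prop}

\begin{proof}
Put $m=m(\lambda)$, $\ell=\ell(\lambda)$ and $\mu=\lambda-\omega_\ell$. Take
$\iota$, $\iota^*$, $Y$ and $C$ as in \ref{ss:aux}. Let $V=C\otimes M$ and
$V'=(1\otimes Y)V$. Every weight $\nu$ of $V'$ satisfies
$|\nu|\le|\mu|+\ell+2m-1=r$, so $S(\pi)$ acts on $V'$.

Let $x$ be as in the statement. By (M2), $V'_{\Q(v)}$ is the direct sum
of $L(\mu)\otimes\Lambda^\ell$ and modules of three other kinds. We check
that $x$ annihilates each of these.

(i) $L(\mu)\otimes\Lambda^{\ell+j}$, with $j$ odd and $j\le2m-1$. This is a
summand of the tensor power of degree $|\mu|+\ell+j=r-(2m-1-j)$. The
trivial module occurs in the tensor square, so this is also a summand
of $\E_{\Q(v)}^{\otimes r}$. Hence it is killed by $\K$.

(ii) $L(\mu)\otimes\Lambda^k$, with $k<\ell$. Its weights are
$\preceq\mu+\omega_k\prec\lambda$, so it is killed by $S^{\succeq\lambda}$.

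(iii) $L(\nu)\otimes\Lambda^k$, with $\nu<\mu$ and $k\le n$. Here
$|\nu|\le|\mu|$, and $\mu$ vanishes beyond position $\ell$. So $\nu$ and
$\mu$ first differ at a position $i\le\ell$, and $\nu_i<\mu_i$. Hence
$\nu+\omega_k\prec\lambda$, and this module too is killed by
$S^{\succeq\lambda}$.

Let $\kappa\colon L(\mu)\otimes L(\omega_\ell)\to V_{\Q(v)}$ be the inclusion
tensored with $\iota$, and put $\kappa'=\pr\otimes\,\iota^*$. By (M1) and
(M2), the factors $d_{n-\ell}$ cancel and
$$
x\,(1\otimes Y)=d_m^{-1}\,\kappa\,x\,\kappa'\qquad\text{on }V.
$$
Put $\eta=\eta_\mu\otimes\eta_{\omega_\ell}$. By \eqref{rankone}, for $w\in V$
we have
\begin{equation}\label{key}
x\,(1\otimes Y)w=d_m^{-1}\sum_{a,b}x_{ab}\,
(F_{\lambda,b}\eta,\kappa'w)\;\kappa(F_{\lambda,a}\eta).
\end{equation}

By \eqref{cartan}, the $F_{\lambda,a}\eta$ are a basis of a pure submodule
of $\Delta(\mu)\otimes\Delta(\omega_\ell)$. The map $\kappa'$ sends $V$ onto
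the dual lattice $\nabla(\mu)\otimes\nabla(\omega_\ell)$. So there are
$w_b\in V$ with $(F_{\lambda,b'}\eta,\kappa'w_b)=\delta_{bb'}$. The map
$\kappa$ embeds $\Delta(\mu)\otimes\Delta(\omega_\ell)$ as a pure submodule of
$V$. So there are $\A$-linear maps $\psi_a\colon V\to\A$ with
$\psi_a(\kappa(F_{\lambda,a'}\eta))=\delta_{aa'}$. Define
$$
\phi^\lambda_{ab}(x')=\psi_a\bigl(x'(1\otimes Y)w_b\bigr)\qquad(x'\in S(\pi)).
$$
These values lie in $\A$, and \eqref{key} gives
$\phi^\lambda_{ab}(x)=x_{ab}/d_m$.
\end{proof}

\subsection{Conclusion of the proof}

Let $0\ne x\in\K$. Let $\lambda$ be the lexicographically smallest weight
for which some $c^\lambda_{ab}$ occurs in $x$. By \eqref{rankone}, $x$ acts
nontrivially on $L(\lambda)$, so $\lambda\in\pi_1$. By \eqref{lead} and
Propositions \ref{p:holds} and \ref{p:div},
$$
x-\sum_{a,b}\phi^\lambda_{ab}(x)\,y^\lambda_{ab}\in\K\cap S^{\succ\lambda}.
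$$
Repeating this step shows that the $y^\lambda_{ab}$ span $\K$. Since
$z1_\lambda=z_{m(\lambda)}1_\lambda$, it follows that $z$ generates $\K$.

Proposition \ref{p:div} also shows that $\phi^\lambda_{ab}(y^\nu_{a'b'})$ is
$0$ for $\nu\succ\lambda$, and is $\delta_{aa'}\delta_{bb'}$ for
$\nu=\lambda$. The matrix of these values is therefore unitriangular.
Hence the $y^\lambda_{ab}$ are a basis of $\K$, and $\K$ is a direct
summand of $S(\pi)$ over $\A$. So $\Sch(r)$ is projective of the stated
rank. Finitely generated projective $\A$-modules are free \cite{Swan}.
The last assertion of Theorem \ref{t:int} follows by applying
$R\otimes_\A-$. \qed

\section{A basis for $\Sch_R(r)$, and the action on tensor space}
\label{sec:basis}

\subsection{Proof of Theorem \ref{t:spec}(a) and (b)}

Consider the elements $y^\lambda_{ab}$ $(\lambda\in\pi_1)$ together with
the $c^\lambda_{ab}$ $(\lambda\in\pi_0)$. By \eqref{lead}, their matrix in the
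basis of Proposition \ref{p:cell} is triangular, with diagonal entries
$d_{m(\lambda)}$ and $1$. So they form a basis of $S_R(\pi)$ if and only if
$d_{m_0}$ is invertible. This proves (a).

Now let $R$ be a field. Filter $\Sch_R(r)$ by the images of the ideals
$S^{\succeq\lambda}$. The layer at $\lambda$ is generated by the idempotent
$1_\lambda$ and spanned by the $c^\lambda_{ab}$.

Suppose $d_{m_0}\ne0$. The layers at $\pi_1$ vanish by \eqref{lead}. By
(a), the layer at $\lambda\in\pi_0$ has the $c^\lambda_{ab}$ as a basis. So
the nonzero layers give a heredity chain with standard modules
$\Delta_R(\lambda)$.

Suppose $d_{m_0}=0$. By (a) and a dimension count, the $c^\lambda_{ab}$
with $\lambda\in\pi_0$ do not span. So the layer at some $\lambda\in\pi_1$ is
nonzero, and $\Sch_R(r)$ has a simple module of highest weight
$\lambda$. It also has one of highest weight $\nu$ for each $\nu\in\pi_0$,
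namely the simple quotient of $\Delta_R(\nu)$. Thus the formal characters
of its simple modules span a space of dimension greater than $|\pi_0|$.

Let $\bar v$ be the image of $v$ in $R$, and make $R[[h]]$ an
$\A$-algebra by $v\mapsto\bar v+h$. Since idempotents lift, every
finitely generated projective $\Sch_R(r)$-module lifts to $R[[h]]$. In
the field $R((h))$ we have $d_{m_0}\ne0$. By the previous case, the
character of every such projective module therefore lies in the span
of the characters of the $\Delta(\nu)$, $\nu\in\pi_0$. Hence some simple
module has no finite projective resolution. This proves (b). \qed

\subsection{Proof of Theorem \ref{t:spec}(c)}

A map of finitely generated projective $\A[d_n^{-1}]$-modules is split
injective if it is injective over every residue field. So we may
assume that $R$ is a field in which $d_n\ne0$.

Over $\A[d_n^{-1}]$, the projections in (M1) preserve $M$. Thus
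$\iota\nabla(\omega_\ell)\subseteq M$, and purity gives
$\nabla(\omega_\ell)=\Delta(\omega_\ell)$ over this ring. Hence the form on
$\Delta_R(\omega_\ell)$ is nondegenerate, and this module is simple. By
comparing characters we see that it is a composition factor of both
$\E_R^{\otimes\ell}$ and $\E_R^{\otimes(N-\ell)}$. Likewise the trivial module
is a composition factor of $\E_R^{\otimes2}$.

Let $\lambda\in\pi_0$ have columns of lengths $\ell_1\ge\ell_2\ge\cdots$,
where $\ell_1=0$ if $\lambda=0$. By \eqref{weyl}, the module
$V=\bigotimes_i\Delta_R(\omega_{\ell_i})$ is a subquotient of
$\E_R^{\otimes r}$. Its form is nondegenerate. By \eqref{cartan} and
\eqref{rankone}, the $c^\lambda_{ab}$ act on $V$ as linearly independent
operators, while $S^{\succ\lambda}$ acts as zero. Given a nonzero element
of $\Sch_R(r)$, expand it in the basis of part (a) and take the smallest
$\lambda$ that occurs. The element acts nontrivially on the corresponding
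$V$, and hence on $\E_R^{\otimes r}$. \qed

\subsection{Proof of Theorem \ref{t:Q}}

By Theorems \ref{t:int} and \ref{t:spec}(c), the image is the quotient of
$S_\Q(\pi)$ by the elements $z_{m(\lambda)}1_\lambda$, $\lambda\in\pi_1$. In
$S_\Q(\pi)$, the $m$th term of (B8) is a nonzero multiple of
$\sum_\mu z_m1_\mu$. Here $\mu$ runs over the weights in $\Pi$ that end in
$m$ zeros and satisfy $\sum_i\mu_i=r-2m+1$. On these weights the terms of
$t_i$ with $a>r$ vanish for $i>n-m$, so the two definitions of $z_m$
agree.

For each such $\mu$, the number $r-|\mu|$ is odd and at most $2m-1$. So
(B8) holds on tensor space, by Proposition \ref{p:holds}. Conversely,
multiplying (B8) on the right by $1_\lambda$, for $\lambda\in\pi_1$, gives
$z_{m(\lambda)}1_\lambda=0$. \qed

\subsection{Proof of Theorem \ref{t:two}}

Let $G$ be the split group $\mathsf{SO}_{2n+1}$ over $R$. The algebra
$S_R(\pi)$ is a quotient of the hyperalgebra of $G$, and its modules are
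the rational $G$-modules with weights in $\Pi$ \cite{Don1,Doty}. The
module $\E_R$ has a basis $u_0,u_{\pm1},\dots,u_{\pm n}$, where $u_j$ has
weight $\epsi_j$ and we put $\epsi_{-j}=-\epsi_j$. The vector $u_0$ is fixed
by $G$. For $j\ne0$, the operator $x_{-\epsi_j}$ sends $u_j$ to $u_0$ and
kills the other basis vectors.

The action on $\E_R/Ru_0$ gives the special isogeny
$G\to\mathsf{Sp}_{2n}$; see \cite[\S7.1]{CGP}. The hyperalgebra of its
kernel is generated by the $2n$ short root vectors, which commute and
have square zero. For a set $I$ of short roots put
$x_I=\prod_{\beta\in I}x_\beta$. The image of $x_I$ on $\E_R^{\otimes r}$ is
spanned by combinations of tensors with at least $|I|$ factors $u_0$.
So the stated relations hold. Let $B$ be the algebra that they define.

Let $\delta_s$ be the dimension of the generalized Schur algebra of
$\mathsf{Sp}_{2n}$ for the saturated set $\{\lambda:|\lambda|\le s\}$, with
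$\delta_s=0$ for $s<0$. Let $\mathfrak m$ be the ideal of $B$ generated by
the short root vectors. Since the kernel of the isogeny is normal,
$$
\mathfrak m^t=\sum_{|I|=t}Bx_I=\sum_{|I|=t}x_IB .
$$
Thus $\mathfrak m^t/\mathfrak m^{t+1}$ is an $\mathsf{Sp}_{2n}$-module with
$\binom{2n}t$ generators, and its weights satisfy $|\mu|\le r-t$.
Therefore
$$
\dim B\le\sum_t\binom{2n}{t}\delta_{r-t}.
$$

The dimension of the image is that of the space of matrix coefficients
of $\E_R^{\otimes r}$. This space consists of the polynomials of degree
at most $r$ in two sets of functions on $G$. The first are the matrix
entries $g_{ij}$ of $\mathsf{Sp}_{2n}$. The second are the $2n$ functions
$b_j$ that give the coefficient of $u_0$ in the image of $u_j$.

The derivation $x_{-\epsi_j}$ kills every matrix entry of
$\mathsf{Sp}_{2n}$, and it sends $b_i$ to $1$ if $i=j$ and to $0$ otherwise.
So the square-free monomials in the $b_j$ are linearly independent over
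$R[\mathsf{Sp}_{2n}]$. Donkin proved that the symplectic Schur algebras
are generalized Schur algebras in every characteristic
\cite{Don1,Don2}. Applied in degrees $s$ and $s-1$, whose weights are
disjoint, this shows that the polynomials of degree at most $s$ in the
$g_{ij}$ span a space of dimension $\delta_s$. Hence the image has
dimension at least $\sum_t\binom{2n}t\delta_{r-t}$, and $B$ maps
isomorphically onto it. \qed

\appendix
\section{The tensor square of the spin module}

The lattice $\D$ has a basis $\{s_\sigma\}$ indexed by its weights
$\sigma\in\{\pm\frac12\}^n$, which we write as words in $+$ and $-$. We have
$E_is_\sigma=s_{\sigma+\alpha_i}$ and $F_is_\sigma=s_{\sigma-\alpha_i}$, with
the value $0$ when the subscript is not a weight. This basis is
orthonormal for the contravariant form. So the $s_\sigma\otimes s_\tau$ are
an orthonormal basis of $M=\D\otimes\D$.

\subsection{Weyl submodules}

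Fix $\ell$ with $0\le\ell\le n$. For a word
$\sigma=\sigma_{\ell+1}\cdots\sigma_n$, let $\bar\sigma$ be the word with all
signs reversed. Put
$$
\xi=\sum_\sigma a_\sigma\,s_{+^\ell\sigma}\otimes s_{+^\ell\bar\sigma},
\qquad
a_\sigma=\prod_{j:\,\sigma_j=-}(-1)^{n-j+1}v^{2(n-j)+1}.
$$
For $i>\ell$ we have $a_{\sigma-\alpha_i}=-v_ia_\sigma$ whenever both sides are
defined, and this gives $E_i\xi=0$. For $i\le\ell$, the operator $E_i$
kills every term. So $\xi$ is a highest weight vector of weight
$\omega_\ell$, and
$$
(\xi,\xi)=\sum_\sigma a_\sigma^2=d_{n-\ell}.
$$
Let $\iota\colon\Delta(\omega_\ell)\to M$ send $\eta_{\omega_\ell}$ to $\xi$, and
let $\iota^*\colon M\to\nabla(\omega_\ell)$ be its adjoint. Then
$\iota^*\iota=d_{n-\ell}$. Hence $d_{n-\ell}^{-1}\iota\iota^*$ is the
projection onto $\Lambda^\ell$.

\begin{prop}\label{a:pure}
The image of $\iota$ is pure in $M$, and $\iota^*$ is surjective.
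\end{prop}

\begin{proof}
The second assertion is the dual of the first. Let
$\nu\in\{0,\pm1\}^n$ have $p$ nonzero coordinates. Label a basis vector
$s_\sigma\otimes s_\tau$ of weight $\nu$ by the subword of $\sigma$ in the
positions where $\nu$ is zero. This is a bijection between the basis of
$M_\nu$ and the words of length $n-p$. Order these words
lexicographically, with $+$ greater than $-$. Call a word
\emph{attained at $\nu$} if it is the largest word occurring in some
vector of $\iota\Delta(\omega_\ell)_\nu$, and its coefficient there is a unit.

Suppose $s_i\nu\ne\nu$, and put $a=|(\alpha_i^\vee,\nu)|\in\{1,2\}$. One of
$F_i^{(a)}$ and $E_i^{(a)}$ maps $M_\nu$ to $M_{s_i\nu}$. It sends each
$s_\sigma\otimes s_\tau$ to a unit multiple of
$s_{s_i\sigma}\otimes s_{s_i\tau}$, which has the same label. So the set of
attained words depends only on $p$. Call it $\mathcal W(p)$. The vector
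$\xi$ shows that $+^{n-\ell}\in\mathcal W(\ell)$.

If $\nu_n=1$, then $F_n$ sends the basis vector labelled $w$ to a sum of
unit multiples of those labelled $w+$ and $w-$. Hence
$w\in\mathcal W(p)$ with $p\ge1$ implies $w+\in\mathcal W(p-1)$.

If $(\nu_i,\nu_{i+1})=(1,-1)$, then $F_i$ similarly inserts $+-$ and $-+$ at
the corresponding place in $w$, with unit coefficients. We may choose
$\nu$ so that this is any given place. Hence, for $p\ge2$, inserting $+-$
anywhere in a word of $\mathcal W(p)$ gives a word of $\mathcal W(p-2)$.

Call a word a \emph{ballot word} if no initial segment has more minus
signs than plus signs. A ballot word of length $n-p$ with $j$ minus
signs arises from $+^{n-p-2j}$ by $j$ insertions of $+-$. If $p+2j\le\ell$,
then $+^{n-p-2j}\in\mathcal W(p+2j)$ by the first rule. So for $p\le\ell$,
the set $\mathcal W(p)$ contains all ballot words with at most
$h=\lfloor(\ell-p)/2\rfloor$ minus signs. The number of these is
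$$
\sum_{j=0}^h\left(\binom{n-p}{j}-\binom{n-p}{j-1}\right)=\binom{n-p}{h}.
$$
This is the multiplicity of $\nu$ in the $\ell$th exterior power of $\E$.

Vectors attaining distinct words span a pure submodule of $M_\nu$. So
$\iota\Delta(\omega_\ell)_\nu$ contains a pure submodule of $M_\nu$ of its own
rank, and must be equal to it.
\end{proof}

\subsection{Integral endomorphisms}

Put $\zeta_t=(-q)^{1-t}$ for $t\ge0$. For $0\le k\le n$ put
\begin{align*}
\mathcal R_k&=\{t\ge0:t<k,\ t\equiv k\}\cup\{t\ge0:t<N-k,\ t\equiv N-k\}\\
&=\{0,1,\dots,k-1\}\cup\{k+1,k+3,\dots,2n-k-1\},
\end{align*}
where the congruences are modulo $2$. Let $x$ be an indeterminate, and
put $p_k(x)=\prod_{t\in\mathcal R_k}(x-\zeta_t)$.

\begin{lem}\label{a:hecke}
For $0\le k\le n$, the operator $p(x)=\prod_{j=1}^n(x-q^{2-2j}\theta_j)$ acts
on the zero weight space of $\Lambda^k$ as the scalar $p_k(x)$.
\end{lem}

\begin{proof}
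Put $Q=q^{-2}$. No $2\alpha_i$ is a weight of $M$. So by (T2), the
operators $t_i=T_i$ on the zero weight space of $\Lambda^k$ satisfy
$$
(Qt_i-Q)(Qt_i+1)=0\quad(i<n),\qquad(t_n-1)(t_n+q)=0.
$$
They also satisfy the braid relations. We obtain a module for the Hecke
algebra of type $B_n$ with parameters $(Q;1,-q)$, in which the
$Q^{j-1}\theta_j$ are the Jucys--Murphy elements.

Over $\Q(v)$ this Hecke algebra is split semisimple. Its simple modules
are indexed by bipartitions, and they specialize at $v=1$ to the simple
$W$-modules with the same labels. In the seminormal basis, the
Jucys--Murphy elements are diagonal. On each basis vector their
eigenvalues run through the residues of the boxes. A box of content $c$
has residue $Q^c$ in the first component and $-qQ^c$ in the second
\cite{AK}.

Let $2j$ be the even member of $\{k,N-k\}$. At $v=1$ our module becomes
the zero weight space of the exterior power of degree $2j$. This has the
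basis $\bigwedge_{i\in I}(u_i\wedge u_{-i})$, where $I$ runs over the
$j$-element subsets of $\{1,\dots,n\}$ and $u_{\pm i}$ are dual vectors of
weights $\pm\epsi_i$. The symmetric group permutes this basis. The
reflection $s_n$ acts by $-1$ if $n\in I$ and by $1$ otherwise. This is the
simple $W$-module labelled $((n-j),(j))$, so our Hecke module has the same
label. The residues are $Q^a=\zeta_{2a+1}$ for $0\le a<n-j$ and
$-qQ^b=\zeta_{2b}$ for $0\le b<j$. These are the $\zeta_t$ with
$t\in\mathcal R_k$.
\end{proof}

\begin{prop}\label{a:Y}
Let $1\le m\le n-\ell$. There is an endomorphism $Y$ of the lattice $M$
which acts on $\Lambda^\ell$ by $d_{n-\ell}/d_m$. For $\ell<k\le n$, it
annihilates $\Lambda^k$ unless $k$ or $N-k$ belongs to
$\{\ell+1,\ell+3,\dots,\ell+2m-1\}$.
\end{prop}

\begin{proof}
Put
$$
\mathcal D=\{0,1,\dots,\ell\}\cup\{\ell+1,\ell+3,\dots,\ell+2m-1\},\qquad
g(x)=\prod_{t\in\mathcal D}(x-\zeta_t).
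$$
For a polynomial $f$, let $\partial f$ be the coefficient of
$x^{\deg g-1}$ in the remainder of $f$ on division by $g$. Since $g$ is
monic over $\A$, this is an $\A$-linear combination of the coefficients of
$f$. Let $Y$ be the endomorphism of $M_{\Q(v)}$ that acts on $\Lambda^k$ by
$\partial p_k$.

By Lemma \ref{a:hecke}, $Y$ acts on the zero weight space as $\partial p$.
This is a polynomial over $\A$ in the $\theta_j$, so $Y$ preserves $M_0$.
Now $M$ is generated by the vector $s_{-^n}\otimes s_{+^n}$ of $M_0$: the
$F_i$ produce $s_{-^n}\otimes\D$, and the $E_i$ then produce the rest. Hence
$Y$ preserves $M$.

Let $\ell<k\le n$, and let $k'$ be the member of $\{k,N-k\}$ that is
congruent to $\ell+1$ modulo $2$. If $k'>\ell+2m-1$, then
$\mathcal D\subseteq\mathcal R_k$. In that case $g$ divides $p_k$, and
$\partial p_k=0$.

For $k=\ell$ we have
$$
p_\ell(x)=\frac{g(x)}{x-\zeta_\ell}
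\prod_{i=m+1}^{n-\ell}(x-\zeta_{\ell+2i-1}).
$$
Therefore
$$
\partial p_\ell=\prod_{i=m+1}^{n-\ell}(\zeta_\ell-\zeta_{\ell+2i-1})
=\prod_{i=m+1}^{n-\ell}\bigl(-\zeta_{\ell+2i-1}\bigr)(1+q^{2i-1}).
$$
This is a unit of $\A$ times $d_{n-\ell}/d_m$. Dividing $Y$ by that unit
completes the proof.
\end{proof}

\end{document}
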